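\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Ot}{\widetilde{O}}

\title{Simple Minimization of Tardy Processing Time \\ on a Single Machine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of ordering jobs on one machine so that the jobs that miss their due dates have the least total processing time. Schieber and Sitaraman solved it in $\Ot(P^{7/5})$ time using $(\max,\min)$-skewed-convolutions, where $P$ is the total processing time of all jobs. Fischer and Wennmann later reached $\Ot(P)$ time using a data structure for dynamic strings. We show that neither tool is needed. The entries that a job changes in the dynamic program of Lawler and Moore can be found by ``walking'' from a short list left by the preceding job. This gives a deterministic $O(P)$ time algorithm that has nine lines and uses only arrays and unsorted lists. Its analysis is elementary and self-contained.
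\end{abstract}

\section{Introduction}
\label{sec:intro}
In the Minimum Tardy Processing Time (MTPT) problem, also written $1||\sum p_jU_j$, we are given $n$ jobs with integer processing times and due dates. The jobs must be run one at a time, without preemption. Those that finish after their due dates are \emph{tardy}, and we seek an order in which the tardy jobs have the least total processing time. Let $P$ be the total processing time of all the jobs.

When the jobs share one due date, the task is to find the largest subset sum that does not exceed it. Thus MTPT contains Subset Sum and is NP-hard. The dynamic program of Lawler and Moore~\cite{LM69} solves it in $O(nP)$ time.

Bringmann et al.~\cite{BFHSW22} reduced MTPT to $(\max,\min)$-skewed-convolution and obtained an $\Ot(P^{7/4})$ time algorithm.\footnote{We write $\Ot(\cdot)$ to suppress polylogarithmic factors.} A faster convolution algorithm of Klein et al.~\cite{KPR23} lowered the bound to $\Ot(P^{5/3})$. Schieber and Sitaraman~\cite{SS23} improved the reduction itself. Their main result is that an $\Ot(P^{\alpha})$ time algorithm for the convolution gives an $\Ot(P^{2-1/\alpha})$ time algorithm for MTPT, and hence that MTPT can be solved deterministically in $\Ot(P^{7/5})$ time.

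The simplest earlier proof of these bounds that we know is due to Fischer and Wennmann~\cite{FW25}, who achieve $O(P\log P)$ randomized time and $O(P\log^{1+o(1)}P)$ deterministic time. They observed that the Lawler--Moore program makes only $O(P)$ insertions into its set $S$ of attainable lengths. It therefore suffices to list, for each job of length $p$, the symmetric difference of $S$ and $S+p$ in time nearly proportional to its size. This approach comes from work on Modular Subset Sum~\cite{ABJTW19,ABBJNTW21,CI21}. To do the listing, they encode $S$ as a string and invoke a data structure that supports splitting, concatenation and longest common prefix queries~\cite{GKKLS18,KK22}. Their reduction is short, but the data structure behind it is a substantial result in its own right.

We keep their counting argument, which we reprove as Lemma~\ref{lem:size}, and dispense with the data structure. In its place we use one observation about the four integers $x$, $x-p$, $x-q$ and $x-p-q$, where $p$ and $q$ are the lengths of consecutive jobs (Lemma~\ref{lem:walk}). It lets us obtain each symmetric difference directly from the preceding one. The outcome is a \emph{deterministic $O(P)$ time algorithm for MTPT}, with no convolutions, string algorithms or hashing. Like the algorithm of~\cite{SS23}, it finds the lengths of all feasible schedules. Since a convolution algorithm must write its output, we have $\alpha\ge 1$ and so $2-1/\alpha\ge 1$. Our bound therefore implies that of~\cite{SS23} for every $\alpha$. It also removes the logarithmic factors from the single machine bounds of~\cite{FW25}.

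The closest precedent for this step is the linear time algorithm of Le and Le~\cite{LL26} for Modular Subset Sum, which already uses the idea of letting the growth caused by one item pay for processing the next. They store the reachable residues as ordered runs of an arithmetic progression, and rebuild the runs by sorting whenever the common difference changes. To bound the cost of sorting, they regroup the items and apply a theorem from additive combinatorics. Our algorithm stores no runs, sorts nothing but the due dates, and takes the jobs in the order that the due dates dictate.

Section~\ref{sec:prelim} fixes notation and recalls the dynamic program. Section~\ref{sec:alg} presents and analyzes the algorithm, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}
\label{sec:prelim}
The jobs are $J_1,\ldots,J_n$. Job $J_j$ has an integer processing time $p_j\ge 1$ and an integer due date $d_j\ge 0$.\footnote{Jobs of length zero do not affect the objective and can be set aside as the input is read.} Thus $n\le P=\sum_{j=1}^n p_j$. A schedule runs the jobs in some order from time $0$ without idling. We work on a word RAM whose words can hold $P$ and each input number.

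No job finishes after time $P$, so we may replace each $d_j$ by $\min\{d_j,P\}$. A counting sort then renumbers the jobs in $O(P)$ time so that
\[
  d_1\le d_2\le\cdots\le d_n .
\]
For sets of integers $X,Y$ and an integer $t$, write $X+t=\{x+t: x\in X\}$ and $X\oplus Y=\{x+y : x\in X,\ y\in Y\}$. The symmetric difference of $X$ and $Y$ is denoted $X\mathbin{\triangle}Y$.

We now recall the dynamic program of Lawler and Moore~\cite{LM69}, with its proof. The \emph{length} of a set of jobs is its total processing time. A set is \emph{feasible} if none of its jobs is tardy when the set is run by itself, in order of index, from time $0$. The nontardy jobs of any schedule form a feasible set: if $J_j$ is one of them, then those of index at most $j$ all finish by time $d_j$, so their length is at most $d_j$. Conversely, any feasible set can be run ahead of all other jobs, and then none of its jobs is tardy. Hence the optimum is $P$ minus the greatest length of a feasible set.

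Let $S_j$ be the set of lengths of the feasible subsets of $\{J_1,\ldots,J_j\}$. Such a subset is a feasible subset of $\{J_1,\ldots,J_{j-1}\}$, possibly followed by $J_j$ if $J_j$ then finishes by time $d_j$. Therefore
\begin{equation}\label{eq:lm}
  S_0=\{0\},\qquad S_j=S_{j-1}\cup\{x\in S_{j-1}+p_j : x\le d_j\},
\end{equation}
and the optimum is $P-\max S_n$.

\section{The Algorithm}
\label{sec:alg}
Define the \emph{boundary} of job $J_j$ to be
\[
  B_j=S_{j-1}\mathbin{\triangle}(S_{j-1}+p_j)\subseteq\{0,\ldots,P\}.
\]
That is, an integer $x$ is in $B_j$ when exactly one of $x$ and $x-p_j$ is in $S_{j-1}$. The sets $B_j$ and $S_{j-1}+p_j$ agree outside $S_{j-1}$, so~\eqref{eq:lm} can be rewritten as
\begin{equation}\label{eq:update}
  S_j=S_{j-1}\cup\{x\in B_j : x\le d_j\}.
\end{equation}
It is thus enough to list the boundaries. We first bound their total size, following Fischer and Wennmann~\cite{FW25}.

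\begin{lemma}\label{lem:size}
$\sum_{j=1}^n |B_j|\le 4P$.
\end{lemma}
\begin{proof}
Let $N_j=(S_{j-1}+p_j)\setminus S_{j-1}$. Since $S_{j-1}$ and $S_{j-1}+p_j$ have the same size, $|B_j|=2|N_j|$. The elements of $N_j$ that are at most $d_j$ form $S_j\setminus S_{j-1}$. The others lie in $\{d_j+1,\ldots,d_j+p_j\}$, because the due dates are sorted and so $\max S_{j-1}\le d_j$. Hence
\[
  \sum_{j=1}^n|B_j|\le 2\sum_{j=1}^n\bigl(|S_j|-|S_{j-1}|+p_j\bigr)=2\bigl(|S_n|-1+P\bigr)\le 4P. \qedhere
\]
\end{proof}

Next we relate consecutive boundaries. For $1\le j<n$, the \emph{seeds} for $B_{j+1}$ are the elements of
\[
  B_j\oplus\{0,\ p_j,\ p_{j+1},\ p_j+p_{j+1}\}.
\]

\begin{lemma}\label{lem:walk}
If $x\in B_{j+1}$ is not a seed for $B_{j+1}$, then $x-p_j\in B_{j+1}$.
\end{lemma}
\begin{proof}
Write $p=p_j$ and $q=p_{j+1}$, and let $f,g:\mathbb{Z}\to\{0,1\}$ be the indicator functions of $S_{j-1}$ and $S_j$, respectively. If neither $y$ nor $y-p$ is in $B_j$, then
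\[
  g(y)=f(y)=f(y-p)=g(y-p).
\]
Indeed, the middle equality says that $y\notin B_j$, and the outer two hold because $f$ and $g$ agree outside $B_j$ by~\eqref{eq:update}. As $x$ is not a seed, none of $x$, $x-p$, $x-q$, $x-p-q$ is in $B_j$, so this applies to both $y=x$ and $y=x-q$. Since $x\in B_{j+1}$ means that $g(x)\ne g(x-q)$, we get
\[
  g(x-p)=g(x)\ne g(x-q)=g(x-p-q).
\]
That is, $x-p\in B_{j+1}$.
\end{proof}

Lemma~\ref{lem:walk} tells us how to list $B_{j+1}$. From each seed, walk upward in steps of $p_j$ for as long as the walk meets new elements of $B_{j+1}$. Algorithm~\ref{alg:walk}, called \textsc{Walk}, alternates these walks with the update~\eqref{eq:update}.

\begin{algorithm}[!ht]
  \caption{\textsc{Walk} (the jobs are sorted by due date)}
  \label{alg:walk}
  \begin{algorithmic}[1]
    \State Let $T=\{0\}$, $L_1=\{0,p_1\}$, and $L_2=\cdots=L_n=\emptyset$.
    \For{$j=1,\ldots,n$}
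      \State Add to $T$ every $x\in L_j$ with $x\le d_j$. \label{line:update}
      \If{$j<n$}
        \For{each $b\in L_j$ and each $c\in\{0,\ p_j,\ p_{j+1},\ p_j+p_{j+1}\}$}
          \State Let $x=b+c$.
          \While{$x\notin L_{j+1}$ and exactly one of $x$ and $x-p_{j+1}$ is in $T$} \label{line:test}
            \State Add $x$ to $L_{j+1}$, and then increase $x$ by $p_j$. \label{line:step}
          \EndWhile
        \EndFor
      \EndIf
    \EndFor
    \State Return $P-\max T$.
  \end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:correct}
Algorithm \textsc{Walk} ends with $T=S_n$, and thus returns the minimum tardy processing time.
\end{theorem}
\begin{proof}
We show by induction that iteration $j$ begins with $T=S_{j-1}$ and $L_j=B_j$. This holds for $j=1$. Suppose that it holds for $j$. By~\eqref{eq:update}, Line~\ref{line:update} sets $T$ to $S_j$, which proves the theorem if $j=n$.

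Let $j<n$. The test in Line~\ref{line:test} now succeeds exactly when $x\in B_{j+1}\setminus L_{j+1}$. Hence every walk ends, only elements of $B_{j+1}$ enter $L_{j+1}$, and every element of $B_{j+1}$ that is tested ends up in $L_{j+1}$. Suppose that some element of $B_{j+1}$ is not tested in this iteration, and let $x$ be the smallest one. All seeds are tested, so $x-p_j\in B_{j+1}$ by Lemma~\ref{lem:walk}. By the choice of $x$, the element $x-p_j$ is tested, and so at some point Line~\ref{line:step} adds it to $L_{j+1}$. The very next value tested is $x$, a contradiction. Thus the iteration ends with $L_{j+1}=B_{j+1}$.
\end{proof}

\begin{lemma}\label{lem:time}
Algorithm \textsc{Walk} runs in $O(P)$ time, and an optimal schedule can be found within the same bound.
\end{lemma}
\begin{proof}
Every integer that the algorithm looks up lies between $-P$ and $2P$. Store $T$ as a Boolean array over this range and each $L_j$ as an unsorted list. A second array, initially zero, records for each $x$ the index of the last list to which $x$ was added. Each insertion and each test in Line~\ref{line:test} then takes constant time.

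In iteration $j$, Line~\ref{line:update} scans $|B_j|$ elements. If $j<n$, the test succeeds $|B_{j+1}|$ times, and it fails once for each of the at most $4|B_j|$ walks. By Lemma~\ref{lem:size} and $n\le P$, all iterations together take $O(P)$ time. So do initializing the arrays and finding $\max T$.

To obtain a schedule, record for each positive $x\in T$ the iteration $j$ in which it first entered $T$. By~\eqref{eq:lm}, $x\le d_j$ and $x-p_j\in S_{j-1}$. Starting from $x=\max T$, run the recorded job $J_j$ during $[x-p_j,x]$, replace $x$ by $x-p_j$, and repeat until $x=0$. The recorded indices strictly decrease, so this selects distinct jobs of total length $\max T$, none of them tardy. The remaining jobs follow in any order.
\end{proof}

\section{Conclusions}
\label{sec:concl}
The Lawler--Moore dynamic program for MTPT can be evaluated deterministically in $O(P)$ time, because each job's boundary is reachable by walks that start at four translates of the preceding boundary. This gives an elementary proof of the $\Ot(P^{2-1/\alpha})$ and $\Ot(P^{7/5})$ bounds of~\cite{SS23} and of the near-linear bound of~\cite{FW25}. The running time is optimal for algorithms that list all feasible lengths, since there may be $P+1$ of them. Our analysis charges $p_j$ to job $J_j$ for the boundary elements beyond its due date, so it does not give the $\Ot(n+\max_j d_j)$ bound asked about in~\cite{FW25}. We do not know whether an equally simple algorithm can avoid this charge.

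\begin{thebibliography}{99}

\bibitem{ABBJNTW21}
Kyriakos Axiotis, Arturs Backurs, Karl Bringmann, Ce Jin, Vasileios Nakos, Christos Tzamos, and Hongxun Wu.
\newblock Fast and simple modular subset sum.
\newblock In {\em Proceedings of the 4th Symposium on Simplicity in Algorithms}, pages 57--67, 2021.

\bibitem{ABJTW19}
Kyriakos Axiotis, Arturs Backurs, Ce Jin, Christos Tzamos, and Hongxun Wu.
\newblock Fast modular subset sum using linear sketching.
\newblock In {\em Proceedings of the 30th ACM-SIAM Symposium on Discrete Algorithms}, pages 58--69, 2019.

\bibitem{BFHSW22}
Karl Bringmann, Nick Fischer, Danny Hermelin, Dvir Shabtay, and Philip Wellnitz.
\newblock Faster minimization of tardy processing time on a single machine.
\newblock {\em Algorithmica}, 84(5):1341--1356, 2022.

\bibitem{CI21}
Jean Cardinal and John Iacono.
\newblock Modular subset sum, dynamic strings, and zero-sum sets.
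\newblock In {\em Proceedings of the 4th Symposium on Simplicity in Algorithms}, pages 45--56, 2021.

\bibitem{FW25}
Nick Fischer and Leo Wennmann.
\newblock Minimizing tardy processing time on a single machine in near-linear time.
\newblock {\em TheoretiCS}, 4, Article 14, 2025. Preliminary version in ICALP 2024.

\bibitem{GKKLS18}
Pawe{\l} Gawrychowski, Adam Karczmarz, Tomasz Kociumaka, Jakub {\L}\k{a}cki, and Piotr Sankowski.
\newblock Optimal dynamic strings.
\newblock In {\em Proceedings of the 29th ACM-SIAM Symposium on Discrete Algorithms}, 2018.

\bibitem{KK22}
Dominik Kempa and Tomasz Kociumaka.
\newblock Dynamic suffix array with polylogarithmic queries and updates.
\newblock In {\em Proceedings of the 54th ACM Symposium on Theory of Computing}, 2022.

\bibitem{KPR23}
Kim-Manuel Klein, Adam Polak, and Lars Rohwedder.
\newblock On minimizing tardy processing time, max-min skewed convolution, and triangular structured {ILP}s.
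\newblock In {\em Proceedings of the 34th ACM-SIAM Symposium on Discrete Algorithms}, pages 2947--2960, 2023.

\bibitem{LM69}
Eugene~L. Lawler and J.~M. Moore.
\newblock A functional equation and its application to resource allocation and sequencing problems.
\newblock {\em Management Science}, 16:77--84, 1969.

\bibitem{LL26}
Phuoc Dinh Le and Kha Le.
\newblock Deterministic linear-time modular subset sum.
\newblock arXiv:2609.30992, 2026.

\bibitem{SS23}
Baruch Schieber and Pranav Sitaraman.
\newblock Quick minimization of tardy processing time on a single machine.
\newblock In {\em Algorithms and Data Structures Symposium (WADS)}, 2023. arXiv:2301.05460.

\end{thebibliography}
\end{document}
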